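\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\lreg}{\mathfrak{l}_{\mathrm{reg}}}
\newcommand{\preg}{\mathfrak{p}_{\mathrm{reg}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
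\newcommand{\IC}{\mathcal{IC}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rZ}{\mathrm{Z}}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\pRes}{{}'\!\Res}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The modular generalized Springer correspondence]{A short proof of the modular generalized Springer correspondence for disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

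\begin{abstract}
We give a short proof of the generalized Springer correspondence for a possibly disconnected complex reductive group and any field of coefficients. It uses neither a Mackey filtration nor the case of connected groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized Springer correspondences}

Lusztig's generalized Springer correspondence~\cite{Lus84} classifies the simple equivariant perverse sheaves on the nilpotent cone of a connected reductive group, for coefficients of characteristic~$0$. The parameters are cuspidal sheaves for Levi subgroups, together with representations of relative Weyl groups. Achar--Henderson--Juteau--Riche~\cite{AHJR1,AHJR2,AHJR3} extended it to coefficients of positive characteristic. Aubert--Moussaoui--Solleveld~\cite{AMS} and Dillery--Schwein~\cite{DS} extended it to disconnected groups. The common generalization is due to Psaromiligkos--Riche~\cite{PR}, and our purpose is to give a simpler proof of their result.

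\subsection{Statement}

Let $G$ be a complex reductive group, not necessarily connected, with Lie algebra $\fg$ and nilpotent cone $\cN_G$. Let $\bk$ be any field, and let $\fR_{G,\bk}$ be the set of isomorphism classes of simple $G$-equivariant perverse $\bk$-sheaves on $\cN_G$. A cuspidal triple $(L,\cO,\cE)$ consists of a special Levi subgroup $L$ and a simple cuspidal perverse sheaf $\cC=\IC(\cO,\cE)$ on $\cN_L$. Its induction series is the set of simple subobjects of the parabolically induced sheaf $\cI=\Ind(\cC)$. The correspondence has two parts.
\begin{enumerate}
\item \emph{Partition} (Theorem~\ref{thm:partition}). The induction series, indexed by the conjugacy classes of cuspidal triples, partition $\fR_{G,\bk}$.
\item \emph{Parametrization} (Theorem~\ref{thm:param}). The series of $(L,\cO,\cE)$ is in canonical bijection with the set of simple modules over an explicit algebra. This algebra is a crossed product, over $\End(\cE)$, of the stabilizer of $(\cO,\cE)$ in $\rN_G(L)/L$.
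\end{enumerate}
These are Theorems~4.3 and~5.2 of~\cite{PR}, in the same generality and with the same algebra.

\subsection{Comparison with earlier work}

The proof in~\cite{PR} imports three results from the connected case: the exactness of parabolic restriction, a comparison of its two versions (which rests on Braden's theorem), and the description of the Fourier transform of $\cI$ as an intersection cohomology complex. Disjointness of the series is then deduced, as in~\cite{AHJR3}, from a Mackey filtration; see~\cite{BH} for a general form of this filtration. The parametrization requires in addition several theorems of Clifford theory.

We need none of these. Let $\fl$ be the Lie algebra of $L$, and let $\lreg$ be the open set of those $y\in\fl$ for which $\ad y$ is invertible on $\fg/\fl$. Over $\lreg$, parabolic restriction is ordinary restriction. The main point is that \emph{after Fourier transform, nothing is lost by passing to $\lreg$}. Indeed, the transform of a sheaf on $\cN_L$ is invariant under translation by the center of $\fl$, and such translations move every point into $\lreg$. It follows at once that restriction is exact, independent of the parabolic subgroup, and adjoint to induction on both sides. A computation of the fibers of one map over $\lreg$ then gives
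\[
\Res(\cI)\cong\bigoplus_{w\in \rN_G(L)/L}{}^w\cC ,
\]
and both theorems follow in a few lines. We take for granted only the structure theory of algebraic groups and the formal properties of equivariant sheaves and of the Fourier--Sato transform recalled in Section~\ref{sec:definitions}.

The ingredients have a history, and our contribution lies in the way they are combined. The use of the Fourier transform goes back to Lusztig~\cite{Lus87}. Lemma~\ref{lem:commute} and the proof of Corollary~\ref{cor:cuspidal} follow Mirkovi\'c~\cite[\S4]{Mir}; see~\cite{AHJR1,San} for modular coefficients. That the two kinds of restriction agree on the regular locus is known from~\cite{Gin,Mir}; see also~\cite[Lemma~3.3]{Zho}. The geometry of Section~\ref{sec:prelim} is a version of that in~\cite{Lus84,Let}, and the idea of reading $L$ from the support of a Fourier transform appears in~\cite{AHJR1}. The closest work in spirit is that of Gunningham~\cite{Gun}. For $D$-modules and connected groups he proves biadjointness, independence of the parabolic subgroup and the displayed formula, using the regular locus together with a Mackey filtration. Finally, the formal arguments in Corollary~\ref{cor:subquo} and Theorem~\ref{thm:param} are modeled on modular Harish-Chandra theory~\cite{GHM}.

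\subsection{Outline}

Section~\ref{sec:prelim} contains the two geometric lemmas we need. In Section~\ref{sec:definitions} we introduce the functors and compute restriction on the regular locus. The partition is proved in Section~\ref{sec:partition}, and the parametrization in Section~\ref{sec:param}.

\section{Preliminaries on Levi subalgebras}
\label{sec:prelim}

\subsection{Special Levi subgroups}
\label{ss:Levi}

A closed subgroup $P\subseteq G$ is \emph{parabolic} if $G/P$ is proper. A Levi factor $L$ of such a subgroup is \emph{special} if $L=\rZ_G(\rZ(L^\circ)^\circ)$. A special Levi subgroup is thus determined by its Lie algebra.

Conversely, let $M\ltimes U$ be a parabolic subgroup of $G^\circ$. It is defined by a cocharacter $\lambda$ of $\rZ(M)^\circ$: the Lie algebra of $M$ is the zero weight space of $\lambda$ in $\fg$, and that of $U$ is the sum of the positive weight spaces. The group $L=\rZ_G(\rZ(M)^\circ)$ has identity component $M$ and centralizes $\lambda$, so it is a special Levi factor of the parabolic subgroup $L\ltimes U$. Hence special Levi subgroups of $G$ correspond bijectively to Levi subalgebras of $\fg$.

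From now on $L$ denotes a special Levi subgroup and $P=L\ltimes U$ a parabolic subgroup with Levi factor $L$. We write $\fp=\fl\oplus\fu$ for the Lie algebras, $\fz$ for the center of $\fl$, and
\[
N=\rN_G(L)=\rN_G(\fl),\qquad W=N/L,\qquad d=\dim U .
\]
The group $W$ is finite, $\dim G/P=d$ and $\dim G/L=2d$. We will use the inclusion $i:\fp\to\fg$, the projection $q:\fp\to\fl$, and the proper map $\mu:G\times^P\fp\to\fg$ given by the adjoint action.

\subsection{The regular locus}

For $y\in\fg$, let $\fc(y)$ be the generalized $0$-eigenspace of $\ad y$. It is the centralizer of the semisimple part of $y$, hence a Levi subalgebra containing $y$. We have
\[
\lreg=\{y\in\fl\mid \fc(y)\subseteq\fl\},\qquad \fz+\cN_L=\{y\in\fl\mid\fc(y)\supseteq\fl\}.
\]
The intersection of these two $N$-stable subsets is
\[
S=\{y\in\fg\mid\fc(y)=\fl\}=\fz^\circ+\cN_L,\qquad\text{where }\fz^\circ=\fz\cap\lreg .
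\]
Set also $\preg=q^{-1}(\lreg)$.

\begin{lemma}\label{lem:reg}
\leavevmode
\begin{enumerate}
\item\label{it:onto} The projection $\lreg\to\fl/\fz$ is smooth and surjective, with connected fibers.
\item\label{it:etale} The action maps $G\times^L\lreg\to\fg$ and $G\times^N\lreg\to\fg$ are \'etale.
\item\label{it:U} The action map $U\times\lreg\to\preg$ is an isomorphism. Hence $\preg\cong P\times^L\lreg$ and $G\times^P\preg\cong G\times^L\lreg$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:onto} The fibers are Zariski open in affine spaces, so we only have to see that they are nonempty. The element $h=\mathrm{d}\lambda(1)\in\fz$ acts invertibly on $\fg/\fl$. So for $y\in\fl$, the determinant of $\ad(y+th)$ on $\fg/\fl$ is a nonzero polynomial in $t$.

\eqref{it:etale} The differential of $G\times\lreg\to\fg$ at $(1,y)$ is $(\xi,\eta)\mapsto[\xi,y]+\eta$, which is onto. Both maps are therefore smooth, and their sources have dimension $\dim\fg$.

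\eqref{it:U} The same computation shows that the map is \'etale. For $y\in\lreg$, the orbit $U\cdot y$ is then open in $y+\fu$. It is also closed, as is any orbit of a unipotent group on an affine variety. The stabilizer of $y$ in $U$ is finite, hence trivial. So the map is an \'etale bijection.
\end{proof}

Consider the closed subvariety $X=G\times^P(\fz+\cN_L+\fu)$ of $G\times^P\fp$. By Lemma~\ref{lem:reg}\eqref{it:U}, we may regard $N\times^LS$ as a locally closed subvariety of $X$.

\begin{lemma}\label{lem:fibers}
If $y\in\mu(X)$ and $\dim\fc(y)\le\dim\fl$, then $\fc(y)$ is $G$-conjugate to $\fl$. Moreover, $X\cap\mu^{-1}(\lreg)=N\times^LS$.
\end{lemma}

\begin{proof}
Let $[g,v]\in X$ be a point over $y$, and set $s=q(v)\in\fz+\cN_L$. Since $\ad\fu$ strictly raises the weights of $\lambda$, the operators $\ad v$ and $\ad s$ have the same characteristic polynomial. Thus $\dim\fc(s)=\dim\fc(y)\le\dim\fl$. As $\fc(s)\supseteq\fl$, we get $s\in S$. By Lemma~\ref{lem:reg}\eqref{it:U} we can multiply $g$ on the right by an element of $U$ so that $v=s$. Then $\fc(y)=g\cdot\fl$.

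This applies in particular when $y\in\lreg$. In that case $g\cdot\fl=\fc(y)\subseteq\fl$, so $g\in N$. This proves one inclusion in the second claim, and the other is clear.
\end{proof}

\section{Definitions}
\label{sec:definitions}

\subsection{Equivariant sheaves}

For a linear algebraic group $H$ acting on a complex variety $Y$, let $\Db_H(Y)$ be the constructible equivariant derived category with coefficients in $\bk$. Its perverse t-structure is normalized so that forgetting equivariance is t-exact. The heart $\Perv_H(Y)$ has objects of finite length and finite-dimensional $\Hom$ spaces. We identify complexes on a closed subvariety with their extensions by zero. Besides base change and adjunction, we use the following standard facts; see~\cite{BL} and~\cite[Chapters~3 and~6]{Ach}.

\begin{itemize}
\item[(S1)] Let $H'\subseteq H$ be a closed subgroup of codimension $c$, let $Y$ be an $H'$-variety, and let $\iota:Y\to H\times^{H'}Y$ be the inclusion. Then $\iota^*:\Db_H(H\times^{H'}Y)\to\Db_{H'}(Y)$ is an equivalence, $\iota^*[-c]$ is t-exact, and $\iota^!\cong\iota^*[-2c]$.
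\item[(S2)] If $P$ acts on $Y$ through $L$, the forgetful functor $\Db_P(Y)\to\Db_L(Y)$ is an equivalence.
\item[(S3)] If $f$ is an equivariant smooth surjection with connected fibers of dimension $c$, then $f^*[c]$ is t-exact, and fully faithful on equivariant perverse sheaves.
\end{itemize}
(Without equivariance, (S3) is~\cite[Proposition~4.2.5]{BBD}. The condition for a morphism of perverse sheaves to be $H$-equivariant can be checked after pullback by $\mathrm{id}_H\times f$.)

If $Y$ is an $N$-variety, the forgetful functor $\For:\Db_N(Y)\to\Db_L(Y)$ has a t-exact two-sided adjoint $\gamma$. It is given by (S1) followed by pushforward along the trivial finite covering $N\times^LY\cong W\times Y\to Y$. In particular,
\begin{equation}\label{eq:For-gamma}
\For(\gamma\cG)=\bigoplus_{w\in W}{}^w\cG ,
\end{equation}
where ${}^w\cG$ is the conjugate of $\cG$ by $w$, and the $N$-equivariant structure permutes the summands by left multiplication on $W$.

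\subsection{Induction and restriction functors}

For $\cG\in\Db_L(\fl)$, let $\widetilde{\cG}\in\Db_G(G\times^P\fp)$ correspond to $q^*\cG\in\Db_P(\fp)$ under (S1). For $\cF\in\Db_G(\fg)$ we set
\[
\Res^G_{L\subseteq P}(\cF)=q_!i^*\cF,\qquad
\pRes^G_{L\subseteq P}(\cF)=q_*i^!\cF,\qquad
\Ind^G_{L\subseteq P}(\cG)=\mu_*\widetilde{\cG}[2d],
\]
and we usually omit the indices. Since $q^{-1}(\cN_L)=\fp\cap\cN_G$, these functors preserve nilpotent support. On the nilpotent cones they are the functors of~\cite[\S3.3]{PR}, with shifts normalized as in~\cite{AHJR1}. From (S1), (S2), $\mu_*=\mu_!$ and $q^!=q^*[2d]$ we obtain
\begin{align*}
\Hom_G(\cF,\Ind\cG)&=\Hom_P(i^*\cF,q^!\cG)=\Hom_L(\Res\cF,\cG),\\
\Hom_G(\Ind\cG,\cF)&=\Hom_P(q^*\cG,i^!\cF)=\Hom_L(\cG,\pRes\cF).
\end{align*}

\subsection{Cuspidal triples}

An object $\cF\in\Perv_G(\cN_G)$ is \emph{cuspidal} if $\Res^G_{L\subseteq P}(\cF)=0$ whenever $L$ is special and $\fl\ne\fg$. A \emph{cuspidal triple} $(L,\cO,\cE)$ consists of a special Levi subgroup $L$, an $L$-orbit $\cO\subseteq\cN_L$ and a simple $L$-equivariant local system $\cE$ on $\cO$, such that $\IC(\cO,\cE)$ is cuspidal for $L$. We write $\fL$ for the set of such triples up to $G$-conjugacy and isomorphism of local systems.

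\subsection{Fourier transform and applications}

Let $V$ be a representation of $H$. A complex on $V$ is \emph{conic} if its cohomology sheaves are locally constant on $\bC^\times$-orbits. The Fourier--Sato transform $\bT_V$ is a t-exact equivalence between the categories of conic objects in $\Db_H(V)$ and in $\Db_H(V^*)$. It commutes with forgetting equivariance. For an equivariant linear map $f:V\to V'$ with transpose ${}^tf$, it satisfies
\begin{equation}\label{eq:Fourier}
\bT_{V'}\circ f_!\cong({}^tf)^*\circ\bT_V[c],\qquad
\bT_V\circ f^*\cong({}^tf)_!\circ\bT_{V'}[c],
\end{equation}
where $c=\dim V'-\dim V$. See~\cite[\S3.7 and \S10.3]{KS},~\cite{Bry}, or the summary in~\cite[\S2.7]{AHJR0}.

Equivariant complexes on a nilpotent cone are conic, because nilpotent orbits are stable under scaling. The functors $\Res$, $\pRes$ and $\Ind$ preserve conic objects, because the maps defining them commute with scaling.

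We fix a nondegenerate $G$-invariant symmetric form on $\fg$. One is obtained from the Killing form on $[\fg,\fg]$ and a $G/G^\circ$-invariant scalar product on the cocharacter lattice of $\rZ(G^\circ)^\circ$. This form identifies the duals of $\fg$, $\fl$, $\fp$ and $[\fl,\fl]$ with $\fg$, $\fl$, $\fg/\fu$ and $\fl/\fz$.

\begin{lemma}\label{lem:commute}
On conic objects, the functors $\Res$, $\Ind$ and $\pRes$ commute with the Fourier transforms $\bT_\fg$ and $\bT_\fl$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Fourier} we have $\bT_\fl\, q_!i^*\cong({}^tq)^*({}^ti)_!\bT_\fg$, the two shifts being $-d$ and $d$. The fiber product of ${}^ti:\fg\to\fg/\fu$ and ${}^tq:\fl\to\fg/\fu$ is $\fp$, so $({}^tq)^*({}^ti)_!\cong q_!i^*$ by base change. This settles the case of $\Res$. The other two follow by taking right adjoints twice.
\end{proof}

We now introduce the two functors on which the proof rests. For $H=L$ or $H=N$, set
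\begin{align*}
\Phi&:\Db_H(\cN_L)\to\Db_H(\lreg), & \Phi(\cG)&=(\bT_\fl\cG)|_{\lreg},\\
\Psi&:\Db_G(\cN_G)\to\Db_N(\lreg), & \Psi(\cF)&=(\bT_\fg\cF)|_{\lreg}[-2d].
\end{align*}
Neither involves $P$. The functor $\Phi$ commutes with $\For$. It also commutes with $\gamma$, by adjunction for $\bT_\fl$ and by base change for the restriction to $\lreg$. Finally, let $\pr:\fl\to\fl/\fz$ be the projection. Since $\cN_L\subseteq[\fl,\fl]$, the first formula in~\eqref{eq:Fourier} gives
\begin{equation}\label{eq:invariance}
\bT_\fl\cG\cong\pr^*(\bT_{[\fl,\fl]}\cG)[\dim\fz]\qquad\text{for }\cG\in\Db_H(\cN_L).
\end{equation}

\begin{proposition}\label{prop:res}
\leavevmode
\begin{enumerate}
\item\label{it:ff} The functors $\Phi$ and $\Psi$ are t-exact, and $\Phi$ is fully faithful on perverse sheaves.
\item\label{it:res} For $\cF\in\Db_G(\cN_G)$ there are natural isomorphisms
\[
\Phi(\Res\cF)\cong\For(\Psi\cF)\cong\Phi(\pRes\cF).
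\]
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{it:ff} For $\Phi$, combine~\eqref{eq:invariance}, Lemma~\ref{lem:reg}\eqref{it:onto} and (S3). For $\Psi$, combine Lemma~\ref{lem:reg}\eqref{it:etale} and (S1).

\eqref{it:res} Set $\cF'=\bT_\fg\cF$, and let $i_0:\preg\to\fg$ and $q_0:\preg\to\lreg$ be the restrictions of $i$ and $q$. By Lemma~\ref{lem:commute}, the two outer terms are $q_{0!}i_0^*\cF'$ and $q_{0*}i_0^!\cF'$.

The $P$-equivariant complexes $i_0^*\cF'$ and $q_0^*(\cF'|_{\lreg})$ on $\preg=P\times^L\lreg$ have the same restriction to $\lreg$, so they are naturally isomorphic by (S1). The map $G\times^P\preg\to\fg$ is \'etale by Lemma~\ref{lem:reg}, so (S1) also gives $i_0^!\cF'\cong i_0^*\cF'[-2d]$. Since $q_0$ is a vector bundle of rank $d$, we have $q_{0!}q_0^*\cong[-2d]$ and $q_{0*}q_0^*\cong\mathrm{id}$. Both outer terms are therefore $\cF'|_{\lreg}[-2d]$.
\end{proof}

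\begin{corollary}\label{cor:biadjoint}
On the nilpotent cones, $\Res$, $\pRes$ and $\Ind$ are t-exact. As functors between $\Perv_G(\cN_G)$ and $\Perv_L(\cN_L)$ they are independent of $P$ up to isomorphism, and $\Res\cong\pRes$. In particular, $\Res$ is both left and right adjoint to $\Ind$ on these categories.
\end{corollary}

\begin{proof}
The functor $\Phi$ is t-exact and kills no nonzero perverse sheaf, so the t-exactness of $\Psi$ implies that of $\Res$ and $\pRes$. Then $\Ind$ is t-exact because both of its adjoints are. By full faithfulness of $\Phi$, the isomorphisms of Proposition~\ref{prop:res}\eqref{it:res} identify the restriction functors, of either kind and for all $P$, on perverse sheaves. The same then holds for their adjoints.
\end{proof}

\begin{corollary}\label{cor:cuspidal}
An object $\cF\in\Perv_G(\cN_G)$ is cuspidal if and only if $\bT_\fg\cF$ is supported on $\fz(\fg)+\cN_G$, where $\fz(\fg)$ is the center of $\fg$.
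\end{corollary}

\begin{proof}
By Proposition~\ref{prop:res}, $\Res\cF=0$ if and only if $\bT_\fg\cF$ vanishes on $\lreg$. The union of the sets $\lreg$ over all Levi subalgebras $\fl\neq\fg$ is $\{y\mid\fc(y)\ne\fg\}$, which is the complement of $\fz(\fg)+\cN_G$.
\end{proof}

\section{Partition into induction series}
\label{sec:partition}

\subsection{Restriction of an induced cuspidal sheaf}
\label{ss:induced}

Let $(L,\cO,\cE)$ be a cuspidal triple, and set
\[
\cC=\IC(\cO,\cE),\qquad \cI=\Ind^G_{L\subseteq P}(\cC).
\]

\begin{proposition}\label{prop:ind}
The support of $\bT_\fg\cI$ is contained in $\mu(X)$, and
\[
\Psi(\cI)\cong\Phi(\gamma\cC)\quad\text{in }\Perv_N(\lreg),\qquad
\Res(\cI)\cong\bigoplus_{w\in W}{}^w\cC\quad\text{in }\Perv_L(\cN_L).
\]
\end{proposition}

\begin{proof}
Set $\cG=\bT_\fl\cC$. By Lemma~\ref{lem:commute} we have $\bT_\fg\cI\cong\mu_*\widetilde{\cG}[2d]$. By Corollary~\ref{cor:cuspidal} for the group $L$, the complex $\widetilde{\cG}$ is supported on $X$. Since $\mu(X)$ is closed, this proves the first claim.

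By proper base change and Lemma~\ref{lem:fibers}, $\Psi(\cI)$ is the pushforward to $\lreg$ of $\widetilde{\cG}|_{N\times^LS}$. As $\Phi(\cC)=\cG|_{\lreg}$ is supported on $S$, this pushforward is $\gamma\Phi(\cC)\cong\Phi(\gamma\cC)$. Forgetting down to $L$, we get $\Phi(\Res\cI)\cong\Phi(\For\gamma\cC)$. The last claim follows from the full faithfulness of $\Phi$ and~\eqref{eq:For-gamma}.
\end{proof}

\begin{corollary}\label{cor:subquo}
A simple object $\cF\in\Perv_G(\cN_G)$ is a subobject of $\cI$ if and only if it is a quotient of $\cI$. In this case $\Res\cF$ is a direct sum of $N$-conjugates of $\cC$, among which $\cC$ occurs.
\end{corollary}

\begin{proof}
If $\cF$ is a subobject or a quotient of $\cI$, then $\Res\cF$ is a subobject or a quotient of the semisimple object $\bigoplus_w{}^w\cC$, hence a direct sum of conjugates of $\cC$. So each of the spaces
\[
\Hom(\cF,\cI)=\Hom(\Res\cF,\cC),\qquad\Hom(\cI,\cF)=\Hom(\cC,\Res\cF)
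\]
is nonzero exactly when $\cC$ occurs in $\Res\cF$.
\end{proof}

The \emph{induction series} $\fR_{G,\bk}^{(L,\cO,\cE)}\subseteq\fR_{G,\bk}$ is the set of classes of simple subobjects, or equivalently of simple quotients, of $\cI$. The isomorphism class of $\cI$ is independent of $P$ by Corollary~\ref{cor:biadjoint}. It is unchanged when $P$ and the triple are conjugated by an element of $G$, since $\cI$ is $G$-equivariant. So the series depends only on the class of the triple in $\fL$.

\subsection{Decomposition into induction series}

\begin{theorem}\label{thm:partition}
The set $\fR_{G,\bk}$ is the disjoint union of the series $\fR_{G,\bk}^{(L,\cO,\cE)}$, for $(L,\cO,\cE)\in\fL$.
\end{theorem}

\begin{proof}
Let $\cF\in\Perv_G(\cN_G)$ be simple. Among the points at which $\bT_\fg\cF$ has a nonzero stalk, choose $y$ with $\dim\fc(y)$ minimal. Let $L$ be the special Levi subgroup with Lie algebra $\fc(y)$. By Proposition~\ref{prop:res}, $\Phi(\Res\cF)$ is nonzero at $y$, and by minimality its stalks vanish outside $S$. By~\eqref{eq:invariance} and Lemma~\ref{lem:reg}\eqref{it:onto}, $\bT_\fl(\Res\cF)$ is then supported on $\fz+\cN_L$. So $\Res\cF$ is nonzero, and cuspidal by Corollary~\ref{cor:cuspidal}. A simple quotient $\cC$ of $\Res\cF$ is cuspidal as well, since the restriction functors of $L$ are exact. By adjunction $\cF$ embeds in $\Ind(\cC)$, so it lies in some series.

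Now suppose that $\cF$ lies in the series of a simple cuspidal sheaf $\cC$ for $L$, and in that of a simple cuspidal sheaf $\cD$ for $M$. We may assume that $\dim M\le\dim L$. The restriction of $\cF$ to $M$ is nonzero, so $\bT_\fg\cF$ has a nonzero stalk at some $y\in\fm_{\mathrm{reg}}$. Since $\bT_\fg\cF$ is a subobject of $\bT_\fg\Ind(\cC)$, Proposition~\ref{prop:ind} shows that $y\in\mu(X)$. As $\fc(y)\subseteq\fm$, Lemma~\ref{lem:fibers} shows that $\fc(y)$ is conjugate to $\fl$, and then $\fc(y)=\fm$ for dimension reasons. After conjugating we may thus assume that $M=L$. By Corollary~\ref{cor:subquo}, $\cD$ occurs in $\Res\cF$, which is a sum of $N$-conjugates of $\cC$. The two triples are therefore conjugate.
\end{proof}

\section{Parametrization of induction series}
\label{sec:param}

We keep the notation $(L,\cO,\cE)$, $\cC$ and $\cI$ of~\S\ref{ss:induced}.

\subsection{Weyl groups and endomorphism algebras}

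Let $W_{(L,\cO,\cE)}\subseteq W$ be the stabilizer of the isomorphism class of $\cC$, that is, of the pair $(\cO,\cE)$. We will parametrize the series using the algebra
\[
\cA=\End_N(\gamma\cC)=\End_N(\Phi(\gamma\cC)),
\]
where the second equality comes from Proposition~\ref{prop:res}\eqref{it:ff}. Recall that a \emph{crossed product} of a group $\Gamma$ over an algebra $D$ is a $\Gamma$-graded algebra whose component of degree $1$ is $D$, and all of whose homogeneous components contain a unit. For $D=\bk$ this is a twisted group algebra.

The result of~\cite{PR} is stated in terms of an algebra defined as follows. By~\eqref{eq:invariance} and Corollary~\ref{cor:cuspidal}, $\bT_{[\fl,\fl]}\cC$ is a simple perverse sheaf supported on $\cN_L\subseteq\fl/\fz$. Writing it as $\IC(\cO',\cE')$, we have
\[
\bT_\fl\cC\cong\IC(\cO'+\fz,\cE'\boxtimes\underline{\bk}).
\]
Set $S'=\cO'+\fz^\circ$ and $Y=G\cdot S'$, and let $\pi:G\times^LS'\to Y$ be the action map. Let $\widetilde{\cE'}$ be the $G$-equivariant local system on $G\times^LS'$ that restricts to $\cE'\boxtimes\underline{\bk}$ on $S'$. The algebra in question is $\End_G(\pi_*\widetilde{\cE'})$.

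\subsection{Parametrization}

\begin{theorem}\label{thm:param}
\leavevmode
\begin{enumerate}
\item\label{it:bijection} We have $\End_G(\cI)\cong\cA$. The assignment
\[
\cF\mapsto\Hom_N(\Psi(\cF),\Phi(\gamma\cC))
\]
is a bijection from $\fR_{G,\bk}^{(L,\cO,\cE)}$ to the set of isomorphism classes of simple $\cA$-modules.
\item\label{it:crossed} The algebra $\cA$ is a crossed product of $W_{(L,\cO,\cE)}$ over the division algebra $\End(\cE)$. If $\cE$ is absolutely irreducible, it is a twisted group algebra of $W_{(L,\cO,\cE)}$ over $\bk$.
\item\label{it:compare} There is a canonical isomorphism $\cA\cong\End_G(\pi_*\widetilde{\cE'})$.
\end{enumerate}
\end{theorem}

The bijection is canonical: once the invariant form on $\fg$ is fixed, its definition involves no choice, not even that of $P$.

\begin{proof}
\eqref{it:bijection} We first check that for every $\cF\in\Perv_G(\cN_G)$ the map
\begin{equation}\label{eq:Hom}
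\Psi:\Hom_G(\cF,\cI)\to\Hom_N(\Psi\cF,\Psi\cI)
\end{equation}
is bijective. If $\Psi(f)=0$, then $\Res(f)=0$ by Proposition~\ref{prop:res}. The morphism $\Res\cF\to\cC$ adjoint to $f$ factors through $\Res(f)$, so $f=0$. The two spaces have the same finite dimension, since Propositions~\ref{prop:ind} and~\ref{prop:res} give
\begin{align*}
\Hom_N(\Psi\cF,\Psi\cI)&\cong\Hom_N(\Psi\cF,\gamma\Phi\cC)\cong\Hom_L(\Phi\Res\cF,\Phi\cC)\\
&\cong\Hom_L(\Res\cF,\cC)\cong\Hom_G(\cF,\cI).
\end{align*}
So~\eqref{eq:Hom} is bijective. As $\Psi\cI\cong\Phi(\gamma\cC)$, the case $\cF=\cI$ gives an algebra isomorphism $\End_G(\cI)\cong\cA$. Under it, the module in the statement becomes $\Hom_G(\cF,\cI)$.

Let $\Sigma$ be the socle of $\cI$. By adjunction, the restriction homomorphism
\[
\End(\cI)\to\Hom(\Sigma,\cI)=\End(\Sigma)
\]
identifies with $\Hom(\Res\cI,\cC)\to\Hom(\Res\Sigma,\cC)$. It is surjective, because $\Res$ is exact and $\Res\cI$ is semisimple. Its kernel is nilpotent, because an endomorphism that kills $\Sigma$ maps each term $\soc^{k+1}\cI$ of the socle filtration into $\soc^k\cI$. So $\End(\cI)$ and $\End(\Sigma)$ have the same simple modules. As $\Sigma$ is semisimple, these are the spaces $\Hom(\cF,\Sigma)=\Hom(\cF,\cI)$, one for each isomorphism class of simple subobjects $\cF$ of $\cI$.

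\eqref{it:crossed} By adjunction and~\eqref{eq:For-gamma}, restriction to the summand $\cC$ is an isomorphism
\[
\cA\xrightarrow{\sim}\bigoplus_{w\in W}\Hom_L(\cC,{}^{w}\cC).
\]
Let $\cA_w\subseteq\cA$ correspond to $\Hom_L(\cC,{}^{w^{-1}}\cC)$. By $N$-equivariance, an element $f\in\cA_w$ maps each summand ${}^v\cC$ to ${}^{vw^{-1}}\cC$, through the conjugate by $v$ of $f|_\cC$. Hence $\cA_w\cA_{w'}\subseteq\cA_{ww'}$ and $\cA_1=\End(\cC)=\End(\cE)$. By Schur's lemma, $\cA_w\ne0$ exactly when $w\in W_{(L,\cO,\cE)}$, and any nonzero element of $\cA_w$ is an isomorphism on each summand, hence a unit. If $\cE$ is absolutely irreducible, then $\End(\cE)=\bk$.

\eqref{it:compare} We have $\Phi(\cC)\cong\IC(S',\cE'\boxtimes\underline{\bk})$. Hence $\gamma\Phi(\cC)\cong\IC(N\cdot S',\cL)$, where $\cL$ is the pushforward of $\widetilde{\cE'}|_{N\times^LS'}$ along the covering $N\times^LS'\to N\cdot S'$. The $\IC$ functor is fully faithful, so $\cA\cong\End_N(\cL)$.

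If $s\in S$ and $g\cdot s\in\lreg$, then $g\cdot\fl=\fc(g\cdot s)\subseteq\fl$, so $g\in N$. It follows that the preimage of $Y$ under the \'etale map $G\times^N\lreg\to\fg$ is $G\times^N(N\cdot S')$, and that this preimage maps bijectively to $Y$. Thus $Y$ is locally closed and $G\times^N(N\cdot S')\cong Y$. Under the resulting equivalence (S1), $\pi_*\widetilde{\cE'}$ corresponds to $\cL$. Hence $\End_G(\pi_*\widetilde{\cE'})\cong\End_N(\cL)\cong\cA$.
\end{proof}

\begin{remark}\label{rmk:finite}
Let $x\in\cO$, and write $\rA_H(x)$ for the component group of the stabilizer of $x$ in $H$. If $V$ is the representation of $\rA_L(x)$ attached to $\cE$, then $\gamma\cC$ is the intersection cohomology complex on $N\cdot x$ attached to the induced representation. Hence
\[
\cA\cong\End_{\rA_N(x)}\bigl(\Ind_{\rA_L(x)}^{\rA_N(x)}V\bigr).
\]
In~\cite[Remark~5.3]{PR} the algebra is described in this way using the Fourier-dual pair $(\cO',\cE')$. The formula above shows that $(\cO,\cE)$ itself can be used. As in~\cite{PR}, we do not determine the cocycle of the crossed product.
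\end{remark}

\subsection{An example}

Let $T$ be a maximal torus of $G^\circ$ and $L=\rZ_G(T)$. Then $\cN_L=\{0\}$, and every simple representation $V$ of $L/T$ defines a cuspidal triple, whose algebra is $\End_{N/T}(\Ind_{L/T}^{N/T}V)$. For connected $G$ this is $\bk[W]$, and Theorem~\ref{thm:param} is the modular Springer correspondence. If $G=\mathrm{SL}_2(\bC)$ and $\bk$ has characteristic $2$, this algebra is local of dimension $2$. So the Springer sheaf $\cI$ is indecomposable and not simple, and its series has one element. Its restriction $\Res(\cI)\cong\bk^2$ is nevertheless semisimple, which is all that the proof requires.

\end{document}
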